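\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\def\bits{\operatorname{bits}}
\def\trim{\operatorname{trim}}
\def\cluster{\operatorname{cluster}}

\title{Approximate Distance Oracles and Labels with Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Given an undirected graph with $n$ vertices and polynomially bounded integer edge weights, an integer $2\leq k\leq\log n$, and a constant $\epsilon>0$, we construct a distance oracle of stretch $2k-1+\epsilon$ that occupies $O(kn^{1+1/k})$ \emph{bits}. The smallest previous oracle, due to Chechik, occupies $O(n^{1+1/k})$ \emph{words}, a factor of $(\log n)/k$ more. Our query time is $O(1)$ for $k\leq\sqrt{\log n/\log\log n}$ and $O(\log\log\log n)$ in general, and the $\epsilon$ can be dropped for $k>\sqrt{\log n}$. For constant $k$ we also obtain distance labels of $O(n^{1/k})$ bits with the same stretch and constant query time.

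This closes the logarithmic gaps between the constructions of Thorup and Zwick and their lower bound from the girth conjecture of Erd\H{o}s. Where the conjecture is proved, our bounds are unconditionally tight. For instance, stretch $3+\epsilon$ takes $\Theta(n^{3/2})$ bits for an oracle and $\Theta(\sqrt n)$ bits per label. If the conjecture holds uniformly in $k$, then the factor $k$ is necessary as well.
\end{abstract}

\section{Introduction}\label{sec:Intro}
Applications that ask for many distances in a large network can afford neither a graph search for each query nor a table of all answers. An \emph{approximate distance oracle} is a compact data structure that answers such queries quickly at the price of some error. It has \emph{stretch} $\alpha$ if its answer for vertices $u$ and $v$ always lies between their distance $d(u,v)$ and $\alpha\, d(u,v)$. The basic question is how much space a given stretch requires.

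Thorup and Zwick~\cite{TZ} obtained stretch $2k-1$ with $O(kn^{1+1/k})$ words and query time $O(k)$. They also showed that stretch below $2k+1$ requires $\Omega(n^{1+1/k})$ bits, provided that there are graphs with $\Omega(n^{1+1/k})$ edges and girth at least $2k+2$. Erd\H{o}s~\cite{Erdos} conjectured that such graphs exist, and they are known for $k=1,2,3,5$; see~\cite{Wenger}.

Mendel and Naor~\cite{MN} achieved $O(n^{1+1/k})$ words and constant query time with stretch $128k$. Wulff-Nilsen~\cite{WN} reduced the query time for stretch $2k-1$ to $O(\log k)$. By refining the Mendel-Naor estimate, he also got stretch $(2+\epsilon)k$ in time $O(1/\epsilon)$. Chechik then reached stretch $2k-1$ in constant time, first with $O(kn^{1+1/k})$ words~\cite{Che14} and then with $O(n^{1+1/k})$ words~\cite{Che15}. Later work has concentrated on other aspects, such as reporting paths~\cite{CZ}, preprocessing time~\cite{KR25}, and sparse graphs~\cite{CLKR,KR26}.

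The bound $O(n^{1+1/k})$ is usually called optimal. However, it counts words while the lower bound counts bits, so a factor of $\log n$ has been open since the work of Thorup and Zwick. Rounding the stored distances does not remove it. The oracles store about $n^{1+1/k}$ \emph{names of vertices}, and each name takes $\Theta(\log n)$ bits.

The gap is wider for \emph{distance labels}, where each vertex gets a bit string and a query sees only the strings of its two vertices. Exact labels for unweighted graphs have length $\Theta(n)$~\cite{GPPR}. For stretch $2k-1$, the labels in~\cite{TZ} have $O(n^{1/k}\log^{2-1/k}n)$ bits, against a lower bound of $\Omega(n^{1/k})$.

One indication that the lower bound is the right one comes from enumeration. For fixed $k$, there are only $2^{O(n^{1+1/k})}$ graphs of girth greater than $2k$~\cite{KW,KKS,MS}. Hence the greedy spanner~\cite{ADDJS} of an unweighted graph can be written down in $O(n^{1+1/k})$ bits. This encoding gives neither fast queries nor labels.

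\paragraph{Our contributions:}
We first give an oracle with stretch $2k-1+\epsilon$ and $O(kn^{1+1/k})$ bits for all $2\leq k\leq\log n$ (Theorem~\ref{Thm:Oracle}). This is $o(n^{1+1/k})$ words whenever $k=o(\log n)$. Second, for constant $k$, we give labels of $O(n^{1/k})$ bits with the same stretch (Theorem~\ref{Thm:Labels}). Third, we strengthen the girth lower bound by a factor of $k$, so that it matches our oracle also when $k$ grows (Theorem~\ref{Thm:Lower}). The lower bound applies to every stretch below $2k+1$, so it covers our additive $\epsilon$. To our knowledge, the size of an oracle or a label for general graphs was not previously known up to a constant factor for any constant stretch above $3$. Table~\ref{tab:Oracles} compares the bounds.

\begin{table}[t]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
& Stretch & Query time & Space in bits & Reference\\
\hline
Oracle & $2k-1$ & $O(k)$ & $O(kn^{1+1/k}\log n)$ & \cite{TZ}\\
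& $2k-1$ & $O(\log k)$ & $O(kn^{1+1/k}\log n)$ & \cite{WN}\\
& $2k-1$ & $O(1)$ & $O(n^{1+1/k}\log n)$ & \cite{Che15}\\
& $2k-1+\epsilon$ & $O(1)$ ${}^{*}$ & $O(kn^{1+1/k})$ & This paper\\
& $<2k+1$ & any & $\Omega(kn^{1+1/k})$ ${}^{\dagger}$ & This paper\\
\hline
Label & $2k-1$ & $O(1)$ & $O(n^{1/k}\log^{2-1/k}n)$ & \cite{TZ}\\
(constant $k$) & $2k-1+\epsilon$ & $O(1)$ & $O(n^{1/k})$ & This paper\\
& $<2k+1$ & any & $\Omega(n^{1/k})$ ${}^{\dagger}$ & \cite{TZ}\\
\hline
\end{tabular}
\end{center}
\caption{Space of oracles and labels. (${*}$) For $k\leq\sqrt{\log n/\log\log n}$; otherwise $O(\log\log\log n)$. ($\dagger$) Under the girth conjecture, with a constant independent of $k$ if $k$ grows.}\label{tab:Oracles}
\end{table}

Our starting point is ball carving~\cite{Awerbuch}. It repeatedly removes a set $C$ of radius $k-1$ whose neighbourhood $N(C)$ has at most $n^{1/k}|C|$ vertices. Storing $N(C)$ takes about $\log(n/|N(C)|)$ bits per vertex, so names are cheap when $N(C)$ is a sizeable part of the graph. But a ball may stop expanding while it is still small. We show that small sets of low expansion can then be merged into a large set of low expansion, still of radius $k-1$. Whenever merging makes too little progress, exchanging the roles of centres and members produces sets of even lower expansion. The merging step uses the minimizers of a submodular function, an idea we take from Petridis' proof of Pl\"unnecke's inequality~\cite{Petridis}. The plan of refining a coarse estimate at query time comes from~\cite{WN}.

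\paragraph{Organization of the paper:}
Section~\ref{sec:Prelim} fixes the model and lists the tools we need. Section~\ref{sec:Carving} contains the new carving procedure. We use it for the oracle in Section~\ref{sec:Oracle} and for the labels in Section~\ref{sec:Labels}. The lower bound is in Section~\ref{sec:Lower}, and Section~\ref{sec:Concl} discusses what remains open.

\section{Preliminaries}\label{sec:Prelim}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices and positive integer edge weights bounded by $n^{O(1)}$. We write $d$ for distance in $G$ and let $B(z,r)=\{v\in V\mid d(z,v)\leq r\}$. We work on a word RAM with words of $\Theta(\log n)$ bits. Logarithms written $\log$ have base $2$. The constant $0<\epsilon\leq1$ is fixed, and constants in $O(\cdot)$ may depend on it. We may assume that $n$ is sufficiently large.

We use the following two results as black boxes.
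\begin{Lem}[Chechik~\cite{Che15}]\label{Lem:Chechik}
For every integer $k\geq1$, the graph $G$ has an oracle with stretch $2k-1$, $O(n^{1+1/k})$ words, and query time $O(1)$.
\end{Lem}
\begin{Lem}[Pagh~\cite{Pagh}]\label{Lem:Dict}
A set of $m$ elements from $\{1,\ldots,M\}$, where $M\leq n^{O(1)}$, can be stored in $O(m\log(eM/m)+\log n)$ bits so that membership is decided in constant time.
\end{Lem}
We also use three standard structures with a linear number of words and constant query time: perfect hash tables~\cite{FKS}, level ancestors in trees~\cite{BF}, and fusion trees on $\log^{O(1)}n$ keys~\cite{FW}.

Applying $1+\ln q\leq q$ with $q=2^{-t}M/m$ gives, for all $m,M>0$ and all real $t$,
\begin{equation}\label{eq:Entropy}
m\log(eM/m)\leq mt+2^{-t}M\log e.
\end{equation}

\section{Ball Carving with Fewer Bits}\label{sec:Carving}
In this section, $H$ is an unweighted graph on a non-empty vertex set $U$, and $h\geq1$ is an integer. For $A\subseteq U$, the set $N(A)$ consists of $A$ and all its neighbours. Each vertex $u$ has a real \emph{mass} $\mu(u)\geq1$, and $W$ is an upper bound on the total mass $\mu(U)$. For non-empty $C\subseteq U$, define
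\[
\bits(C)=\mu(N(C))\log\frac{eW}{\mu(N(C))}.
\]
With unit masses and $W=n$, this is the cost of storing $N(C)$ by Lemma~\ref{Lem:Dict}. Other masses are needed only for the labels. We look for a set $C$ of radius $h-1$ with $\bits(C)=O(hW^{1/h})\mu(C)$.

\subsection{Tight sets}
For $y>0$, let $f_y(A)=\mu(N(A))-y\mu(A)$. We call $A$ \emph{$y$-tight} if $f_y(A)\leq f_y(X)$ for every $X\subseteq A$.
\begin{Lem}\label{Lem:Tight}
For every $y>0$,
\begin{enumerate}
\item each $y$-tight set $A$ satisfies $\mu(N(A))\leq y\mu(A)$,
\item a union of $y$-tight sets is $y$-tight, and
\item each $S\subseteq U$ has a $y$-tight subset $A$ with $\mu(A)\geq\mu(S)-\mu(N(S))/y$.
\end{enumerate}
\end{Lem}
\begin{proof}
For the first part, take $X=\emptyset$.

Since $N(X\cup A)=N(X)\cup N(A)$ and $N(X\cap A)\subseteq N(X)\cap N(A)$, we have
\[
f_y(X\cup A)\leq f_y(X)+f_y(A)-f_y(X\cap A)
\]
for all $X$ and $A$. If $A$ is $y$-tight, this gives $f_y(X\cup A)\leq f_y(X)$. So if $A$ and $A'$ are $y$-tight and $X\subseteq A\cup A'$, then $f_y(A\cup A')=f_y(X\cup A\cup A')\leq f_y(X\cup A)\leq f_y(X)$. This shows the second part.

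For the third part, let $A$ minimize $f_y$ over the subsets of $S$. Then $A$ is $y$-tight, and $-y\mu(A)\leq f_y(A)\leq f_y(S)=\mu(N(S))-y\mu(S)$.
\end{proof}

\subsection{A generic algorithm}
We grow sets around many centres at once. A \emph{$j$-family} is a set $F$ of ordered pairs $(z,u)$ of vertices at distance at most $j$ in $H$. Its \emph{rows} are the sets $F[z]=\{u\mid(z,u)\in F\}$, and its mass is
\[
\|F\|=\sum_{(z,u)\in F}\mu(z)\mu(u).
\]
We need three operations on a $j$-family $F$.
\begin{itemize}
\item Reversing all pairs gives a $j$-family $F^T$ of the same mass.
\item Replacing each row $F[z]$ by $N(F[z])$ gives a $(j+1)$-family $N(F)$.
\item Replacing each row by the subset from part 3 of Lemma~\ref{Lem:Tight} gives a $j$-family $\trim_y(F)$ with $y$-tight rows and
\begin{equation}\label{eq:Trim}
\|\trim_y(F)\|\geq\|F\|-\|N(F)\|/y.
\end{equation}
\end{itemize}

For an integer $a\geq0$, a vertex is \emph{$a$-small} if the ball of radius $h$ around it in $H$ has mass at most $2^{-ah}W$. Every vertex is $0$-small. Define
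\[
P_a=2h(a+4)2^{-a}W^{1/h}.
\]
Algorithm $\cluster$ in Figure~\ref{fig:Cluster} performs ordinary ball growing in line 2, merges in line 5, and exchanges centres and members in line 6.

\begin{figure}[ht]
\begin{tabbing}
d\=ddd\=\quad\=\quad\=\kill
\>\texttt{Algorithm} $\cluster(H,a)$\\\\
\>1.\>$x\leftarrow2^{-a}W^{1/h}$; $F\leftarrow\{(z,z)\mid z\text{ is $a$-small}\}$; $j\leftarrow0$\\
\>2.\>while $\|N(F)\|>x\|F\|$ do $F\leftarrow N(F)$; $j\leftarrow j+1$\\
\>3.\>$y\leftarrow2x$; $F\leftarrow\trim_y(F)$\\
\>4.\>while $j<h-1$\\
\>5.\>\>if $\|N(F^T)\|\geq\frac y4\|F\|$ then $F\leftarrow(N(F^T))^T$; $j\leftarrow j+1$\\
\>6.\>\>else $y\leftarrow y/2$; $F\leftarrow\trim_y(F^T)$\\
\>7.\>return a row of $F$ of largest mass
\end{tabbing}
\caption{Finding a set of radius $h-1$ whose neighbourhood is cheap to store.}\label{fig:Cluster}
\end{figure}

\begin{Lem}\label{Lem:Cluster}
Suppose that the $a$-small vertices have total mass at least $\mu(U)/4$. Then $\cluster(H,a)$ returns a non-empty set $C$ that lies in a ball of radius $h-1$ in $H$ and satisfies $\bits(C)\leq P_a\,\mu(C)$.
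\end{Lem}
\begin{proof}
Let $Z$ be the set of $a$-small vertices. Initially $\|F\|\geq\mu(Z)$, as all masses are at least $1$. After $j\geq1$ iterations of line 2, the non-empty rows are the balls of radius $j$ around the vertices of $Z$, and $\|F\|>x^j\mu(Z)$. Balls of radius $h$ around vertices of $Z$ have mass at most $x^h$, so line 2 ends with $j\leq h-1$. By~\eqref{eq:Trim}, line 3 keeps at least half of the mass. At this point, $\|F\|\geq x^j\mu(U)/8$.

From then on, $F$ is always a $j$-family with $y$-tight rows. This is clear after lines 3 and 6. In line 5, the new row of $z$ is $\bigcup_{w\in N(\{z\})}F[w]$, which is $y$-tight by part 2 of Lemma~\ref{Lem:Tight}.

Line 5 multiplies $\|F\|$ by at least $y/4$. In line 6, the new value of $y$ satisfies $\|N(F^T)\|<\frac y2\|F\|$, so by~\eqref{eq:Trim} at least half of the mass is kept. In particular, $F$ never becomes empty. A non-empty $y$-tight set exists only if $y\geq1$, so the algorithm terminates.

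Let $r$ be the number of executions of line 6. The final value of $y$ is $2^{1-r}x$, and it is the smallest value that $y$ takes. Since $x\geq y/4$, we end with $\|F\|\geq(y/4)^{h-1}2^{-r-3}\mu(U)$. The returned row $C$ has mass at least $\|F\|/\mu(U)$. Hence
\[
y\mu(C)\geq(y/4)^h2^{-r-1}=2^{-t}W,\qquad\text{where } t=ah+(r+1)(h+1).
\]
Also $\mu(N(C))\leq y\mu(C)$, because $C$ is $y$-tight. Now~\eqref{eq:Entropy} gives
\[
\bits(C)\leq y\mu(C)(t+\log e)\leq2^{1-r}x\,h(a+2r+4)\,\mu(C)\leq P_a\,\mu(C),
\]
where the last step uses $a+2r+4\leq2^r(a+4)$.
\end{proof}

A \emph{carving} of $H$ is a partition of $U$ into \emph{clusters}, obtained by removing one cluster at a time. For a cluster $C$, both $N(C)$ and $\bits(C)$ refer to the graph that remains just before $C$ is removed. Let $C(u)$ be the cluster containing $u$. The carving \emph{accepts} the pair $u,v$ if $v\in N(C(u))$ or $u\in N(C(v))$.

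Every edge of $H$ is accepted, as we see by considering the endpoint that is removed first. Conversely, if a pair is accepted, then one of its vertices is equal or adjacent to a member of the cluster of the other. Thus, repeated use of Lemma~\ref{Lem:Cluster} with $a=0$ already separates distance $1$ from distance greater than $2h-1$ in $O(hn^{1+1/h})$ bits.

\section{Oracle with $O(kn^{1+1/k})$ Bits}\label{sec:Oracle}
We build one carving for each threshold in a geometric sequence. The main task is to show that all of them together fit in the space bound for a single one.

Let $2\leq k\leq\log n$ and $\lambda=(\log n)/k$, so that $n^{1/k}=2^\lambda$. If $\lambda<100$, the oracle of Lemma~\ref{Lem:Chechik} already has $O(kn^{1+1/k})$ bits. We therefore assume $\lambda\geq100$ and put
\[
(h,\eta)=\begin{cases}(k,\ \epsilon/(8k))&\text{if }k\leq\lambda,\\ (k-\lceil k/\lambda\rceil,\ 1/(4\lambda))&\text{if }k>\lambda.\end{cases}
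\]
In the second case $k-h\leq2k/\lambda$, so $h\geq k/2$ and $(\log n)/h-\lambda=\lambda(k-h)/h\leq4$. In both cases, therefore,
\begin{equation}\label{eq:Params}
\max\{2,k/2\}\leq h\leq k,\quad 2^\lambda\leq n^{1/h}\leq2^{\lambda+4},\quad \frac1h+\frac1\lambda=O(\eta),\quad \frac1\eta=O(\lambda).
\end{equation}
Our stretch will be $(2h-1)(1+\eta)^3\leq(2h-1)(1+4\eta)$. This is at most $2k-1+\epsilon$ in the first case and at most $2k-1$ in the second.

\subsection{Thresholds and nets}
The \emph{thresholds} are the numbers $\delta_i=(1+\eta)^i$, for integers $i$, that lie between $1/(16k)$ and $16k$ times the diameter of $G$. There are $O(\log^2n)$ of them.

We use a standard hierarchy of nets to keep most vertices out of most carvings. Let $Y_j=V$ for $j\leq0$. For $j\geq1$, let $Y_j$ be a maximal subset of $Y_{j-1}$ with pairwise distances at least $2^j$. Map each vertex of $Y_{j-1}$ to a closest vertex of $Y_j$. Composing these maps takes each $u\in V$ to a vertex $u_j\in Y_j$ with $d(u,u_j)<2^{j+1}$.

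For a threshold $\delta$, let $j=j(\delta)$ satisfy $\eta\delta/16<2^j\leq\eta\delta/8$. Join two distinct vertices of $Y_j$ if their distance is at most $\delta$, and discard the isolated vertices. We call the resulting graph $H_\delta$ and its vertex set $V_\delta$.
\begin{Lem}\label{Lem:Nets}
$\sum_\delta|V_\delta|=O(n\lambda^2)$.
\end{Lem}
\begin{proof}
Let $t=\lceil\log(32/\eta)\rceil$ and $j=j(\delta)$. The vertices of $Y_{j+t}$ are more than $2\delta$ apart. Choose a neighbour in $H_\delta$ for each vertex of $V_\delta\cap Y_{j+t}$. These neighbours are distinct and lie outside $Y_{j+t}$. Hence $|V_\delta|\leq2|Y_j\setminus Y_{j+t}|$. Each $j$ is used by $O(1/\eta)$ thresholds, and $\sum_j|Y_j\setminus Y_{j+t}|\leq tn$. The total is $O(tn/\eta)=O(n\lambda^2)$.
\end{proof}

We can compute $u_j$ from $u$ and $j$ in constant time with $O(n)$ words. Form the tree in which the parent of a vertex is its image in the first net that does not contain it. For each $u$, store a vector of $O(\log n)$ bits marking the indices $j$ with $u_j\neq u_{j-1}$. Counting the marks up to $j$ by table look-up reduces the problem to a level ancestor query.

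\subsection{Preprocessing}
For each threshold $\delta$ we carve $H_\delta$, using unit masses and $W=n$. Let $b=\lfloor\lambda/10\rfloor$. The carving proceeds in stages $a=b,b-1,\ldots,0$, so that cheap clusters are taken first. Let $U$ be the set of remaining vertices. Stage $a$ applies the following rules until $U$ is empty or neither rule applies.
\begin{enumerate}
\item If at least a quarter of $U$ is $a$-small in $H_\delta[U]$, remove $\cluster(H_\delta[U],a)$.
\item If a set $C=B(z,j\delta)\cap U$, with $z\in V$ and an integer $0\leq j\leq h-1$, is non-empty and has $\bits(C)\leq P_a|C|$, remove it.
\end{enumerate}
Let $U_a(\delta)$ be the set remaining after stage $a$. Rule 1 always applies when $a=0$, so $U_0(\delta)=\emptyset$. Every cluster has diameter at most $2(h-1)\delta$ in $G$. By Lemma~\ref{Lem:Cluster}, every cluster of stage $a$ has $\bits(C)\leq P_a|C|$.

Each set $N(C)$ is stored by Lemma~\ref{Lem:Dict}. A hash table maps each pair $(\delta,u)$ with $u\in V_\delta$ to the dictionary for $N(C(u))$. We also store the oracle of Lemma~\ref{Lem:Chechik} with the parameter
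\[
k'=k+\lceil2k(\log\lambda)/\lambda\rceil\leq2k.
\]

\subsection{Query}
To \emph{test} a threshold $\delta$ for $u$ and $v$, compute $u_j$ and $v_j$ for $j=j(\delta)$. The test succeeds if $u_j=v_j$, or if both lie in $V_\delta$ and the carving of $H_\delta$ accepts them. A test takes constant time.
\begin{Lem}\label{Lem:Test}
If the test of $\delta_i$ succeeds, then $d(u,v)\leq(2h-1)\delta_{i+1}$. Otherwise, $d(u,v)>\delta_{i-1}$.
\end{Lem}
\begin{proof}
Success implies $d(u_j,v_j)\leq2(h-1)\delta_i+\delta_i$, and failure implies $d(u_j,v_j)>\delta_i$. The distances $d(u,v)$ and $d(u_j,v_j)$ differ by at most $2^{j+2}\leq\eta\delta_i/2$. The lemma follows since $1-\eta/2\geq1/(1+\eta)$.
\end{proof}

Given $u\neq v$, we first get a $(2k'-1)$-approximate distance $\tilde d$, which we may take to be an integer. Let $i_1$ be the largest index with $(2k'-1)\delta_{i_1}<\tilde d$, and let $i_2$ be the smallest index with $(2h-1)\delta_{i_2}\geq\tilde d$. Fusion trees on the keys $\lfloor(2k'-1)\delta_i\rfloor$ and $\lfloor(2h-1)\delta_i\rfloor$ find both in constant time. We have $i_1<i_2$ and
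\begin{equation}\label{eq:Invariant}
\delta_{i_1-1}<d(u,v)\leq(2h-1)\delta_{i_2+1}.
\end{equation}
While $i_2-i_1>1$, we test the middle index. It replaces $i_2$ if the test succeeds and $i_1$ otherwise. By Lemma~\ref{Lem:Test}, this preserves~\eqref{eq:Invariant}, whether or not the outcomes are monotone in the index. When $i_2=i_1+1$, we return $\lfloor(2h-1)\delta_{i_2+1}\rfloor$. Since $d(u,v)$ is an integer, this is an estimate of stretch at most $(2h-1)(1+\eta)^3$.

\subsection{Running time and space}
\paragraph{Query time:}
Initially,
\[
i_2-i_1=O\Big(1+\frac{k'-h}{h\eta}\Big)=O\Big(1+\frac{\min\{k,\lambda\}\log\lambda}{\lambda}\Big).
\]
This is $O(1)$ for $k\leq\sqrt{\log n/\log\log n}$, and it is always $O(\log\log n)$. The number of tests is logarithmic in this quantity.

\paragraph{Space:}
Late stages are the expensive ones. The next lemma shows that an average vertex reaches them for only a few thresholds.
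\begin{Lem}\label{Lem:FewHard}
For $1\leq a\leq b$, $\sum_\delta|U_a(\delta)|=O(an)$.
\end{Lem}
\begin{proof}
For $u\in V$, let $\rho(u)$ be the smallest radius with $|B(u,\rho(u))|>2^{-ah}n$. Let $g=\lceil5ah/\lambda\rceil$. Since $a\leq\lambda/10$ and $h\geq2$, we have $h-g\geq\lfloor h/2\rfloor\geq h/3$. Fix $\delta$ such that $U=U_a(\delta)$ is non-empty. We claim that at least half of the vertices $u\in U$ satisfy
\begin{equation}\label{eq:Window}
(h-g)\delta<\rho(u)\leq h\delta.
\end{equation}

Rule 1 does not apply to $U$, so more than three quarters of $U$ is not $a$-small in $H_\delta[U]$. These vertices have $\rho(u)\leq h\delta$. It also follows that $|U|>2^{-ah}n$.

Rule 2 does not apply either, and $\bits(C)\leq|N(C)|\log(en)$ for every $C$. By~\eqref{eq:Params} and $\lambda\geq100$,
\[
\frac{P_a}{\log(en)}\geq\frac{8h\,2^{0.9\lambda}}{2k\lambda}\geq2^{0.8\lambda}.
\]
Hence $|B(z,(j+1)\delta)\cap U|\geq2^{0.8\lambda}|B(z,j\delta)\cap U|$ for all $z\in V$ and $0\leq j\leq h-1$. Applying this $g$ times gives
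\[
|B(z,(h-g)\delta)\cap U|\leq2^{-0.8\lambda g}n\leq2^{-4ah}n.
\]
So at most $2^{-4ah}n^2$ pairs $(z,u)\in V\times U$ are within distance $(h-g)\delta$. A vertex $u\in U$ with $\rho(u)\leq(h-g)\delta$ is the second entry of more than $2^{-ah}n$ such pairs. Thus there are at most $2^{-3ah}n\leq|U|/4$ such vertices, and the claim follows.

For a fixed $u$, the thresholds satisfying~\eqref{eq:Window} are within a factor $h/(h-g)\leq1+3g/h$ of each other. Since $g/h\leq1/h+5a/\lambda=O(a\eta)$, there are $O(a)$ of them. Summing over $u$ proves the lemma.
\end{proof}

Stage $b$ removes at most $|V_\delta|$ vertices, and a stage $a<b$ removes at most $|U_{a+1}(\delta)|$. By Lemmas~\ref{Lem:Nets} and~\ref{Lem:FewHard}, the sum of $\bits(C)$ over all clusters of all carvings is
\[
O\Big(n\lambda^2P_b+\sum_{a<b}(a+1)nP_a\Big)
=O(hn^{1+1/h})\Big(\lambda^32^{-\lambda/10}+\sum_{a\geq0}(a+4)^22^{-a}\Big)=O(kn^{1+1/k}).
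\]
The hash table, the nets, the fusion trees, and the additive terms in Lemma~\ref{Lem:Dict} take $O(n\lambda^2\log n)=O(kn\lambda^3)=O(kn^{1+1/k})$ bits.

It remains to account for the coarse oracle. With $\theta=2(\log\lambda)/\lambda\leq1$, we have $(\log n)/k'\leq\lambda/(1+\theta)\leq\lambda(1-\theta/2)=\lambda-\log\lambda$. This oracle therefore takes $O(n^{1+1/k}(\log n)/\lambda)=O(kn^{1+1/k})$ bits. We have proved our first main result.

\begin{theorem}\label{Thm:Oracle}
For every integer $2\leq k\leq\log n$ and every constant $\epsilon>0$, the graph $G$ has a distance oracle of $O(kn^{1+1/k})$ bits with stretch $2k-1+\epsilon$. For $k>\sqrt{\log n}$, the stretch is $2k-1$. The query time is $O(1)$ for $k\leq\sqrt{\log n/\log\log n}$ and $O(\log\log\log n)$ for all $k$.
\end{theorem}

\section{Labels with $O(n^{1/k})$ Bits}\label{sec:Labels}
In this section, $k\geq2$ is a constant and $h=k$. We would like each vertex $v$ to store the clusters $C$ with $v\in N(C)$. This takes $O(n^{1/k})$ bits on average, but some vertices may need far more. We even out the cost with multiplicative weights~\cite{AHK} and then mix several carvings at random.

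\subsection{Balancing the carvings}
Let $H$ be an unweighted graph on a set $U$ of $s\leq n$ vertices, and put
\[
K=32k(2s)^{1/k}+\log^3n.
\]
In the carvings below, each cluster $C$ lies in a ball of radius $k-1$ in $H$ and has a \emph{density} $p_C\in[\frac1{2s},1]$. We put $\ell_C=\log(e/p_C)$. The \emph{load} of a vertex $v$ is $L(v)=\sum_{C:\,v\in N(C)}\ell_C$.
\begin{Lem}\label{Lem:Weighted}
Given masses $\mu_0(v)\geq1$ of total $2s$, there is a carving with $\sum_Cp_C\leq K$ and $\sum_v\mu_0(v)e^{L(v)/K}\leq4s$.
\end{Lem}
\begin{proof}
Let $W=2s$ and start with $\mu=\mu_0$. While vertices remain, apply Lemma~\ref{Lem:Cluster} with $a=0$ to the remaining graph. It gives a set $C$ with $\bits(C)\leq\frac K4\mu(C)$. Put $p_C=\mu(N(C))/W$, so that $\bits(C)=\mu(N(C))\ell_C$. Multiply the masses in $N(C)$ by $e^{\ell_C/K}$ and remove $C$.

Since $\ell_C\leq K$, we have $e^{\ell_C/K}\leq1+2\ell_C/K$. A step therefore adds mass at most $2\bits(C)/K\leq\mu(C)/2$ and removes mass at least $\mu(C)$. So the remaining mass never exceeds $W$, as Lemma~\ref{Lem:Cluster} requires.

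Let $\Phi=\sum_v\mu_0(v)e^{L(v)/K}$ be the total mass removed. The total mass added is at most $\Phi/2$, so $\Phi\leq W+\Phi/2$ and $\Phi\leq4s$. Finally, $\ell_C\geq1$ gives $\sum_Cp_C\leq\sum_C\bits(C)/W\leq K\Phi/(4W)\leq K$.
\end{proof}

\begin{Lem}\label{Lem:Many}
Let $T=\lceil\log n\rceil$. There are $T$ carvings, each with $\sum_Cp_C\leq K$, whose loads $L_1,\ldots,L_T$ satisfy $\sum_iL_i(v)\leq3KT$ for every $v\in U$.
\end{Lem}
\begin{proof}
Let $\omega_i(v)=\exp((L_1(v)+\cdots+L_i(v))/K)$ and $S_i=\sum_v\omega_i(v)$, so that $S_0=s$. Obtain the $i$th carving from Lemma~\ref{Lem:Weighted} with $\mu_0(v)=1+s\,\omega_{i-1}(v)/S_{i-1}$. That lemma gives $S_i\leq4S_{i-1}$. Hence $\omega_T(v)\leq4^Ts\leq e^{3T}$.
\end{proof}

The next lemma turns a bound on the load into a bound on space.
\begin{Lem}\label{Lem:Code}
Let $\mathcal C$ be a collection of at most $nT$ clusters with $\sum_{C\in\mathcal C}p_C\leq2K$. Its members can be given names of $O(\log n)$ bits with the following property. Each $\mathcal S\subseteq\mathcal C$ with $\sum_{C\in\mathcal S}\ell_C\leq6K$ can be stored in $O(K)$ bits so that, given a name, membership in $\mathcal S$ is decided in constant time.
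\end{Lem}
\begin{proof}
The \emph{class} of $C$ is $\lceil\ell_C\rceil=O(\log n)$. Its name consists of its class and its rank within the class. Suppose that class $c$ has $M_c$ members in $\mathcal C$ and $m_c$ members in $\mathcal S$. We store each class by Lemma~\ref{Lem:Dict}. A cluster of class $c$ has $c\leq2\ell_C$ and $2^{-c}\leq p_C$. Hence~\eqref{eq:Entropy} gives
\[
\sum_cm_c\log(eM_c/m_c)\leq\sum_c\big(m_cc+2^{-c}M_c\log e\big)\leq12K+2K\log e.
\]
Pointers and additive terms take $O(\log^2n)=O(K)$ bits.
\end{proof}

\subsection{Labels for one threshold}
\begin{Lem}\label{Lem:OneThreshold}
The vertices of an unweighted graph $H$ with at most $n$ vertices can be given labels of $O(n^{1/k})$ bits that support a constant time test. The test succeeds for adjacent vertices and fails for vertices at distance more than $2k-1$.
\end{Lem}
\begin{proof}
We work in phases. A phase starts with a set $U$ of $s$ vertices, initially all of them. It gives each vertex of $U$ another $O(K)$ bits and \emph{retires} at least $s/4$ vertices. The bits of the phase will decide every pair in $U$ that contains a retired vertex.

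Take the $T$ carvings of $H[U]$ from Lemma~\ref{Lem:Many}, and regard clusters from different carvings as distinct. Let $C_i(u)$ be the cluster of $u$ in the $i$th carving. Call $i$ \emph{good} for $u$ if $L_i(u)\leq6K$. At least $T/2$ indices are good for each $u$. Mark every cluster independently with probability $1/T$. A vertex $u$ retires if $C_i(u)$ is marked for some good $i$, and we then fix such an index $i(u)$.

Each vertex retires with probability at least $1-e^{-1/2}>1/3$. So with probability at least $1/9$, at least $s/4$ vertices retire. For a vertex $v$, the sum of $\ell_C$ over the marked clusters with $v\in N(C)$ has expectation at most $3K$, and its terms are $O(\log n)$. The sum of $p_C$ over all marked clusters has expectation at most $K$, and its terms are at most $1$. Since $K\geq\log^3n$, Chernoff bounds show that with probability $1-o(1)$ the first sum is at most $6K$ for every $v$ and the second is at most $2K$. Fix a marking with all these properties.

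Lemma~\ref{Lem:Code} now applies to each of the $T$ carvings and to the collection of marked clusters. Every $v\in U$ stores
\begin{enumerate}
\item for each $i$, the name of $C_i(v)$ in the $i$th carving, and
\item the set of marked clusters $C$ with $v\in N(C)$.
\end{enumerate}
A retiring vertex $u$, with $i=i(u)$, also stores
\begin{enumerate}\setcounter{enumi}{2}
\item the index $i$ and the name of $C_i(u)$ among the marked clusters, and
\item the set of clusters $C$ of the $i$th carving with $u\in N(C)$.
\end{enumerate}
This takes $O(K)$ bits. Items 3 and 2 decide whether $v\in N(C_i(u))$, and items 1 and 4 decide whether $u\in N(C_i(v))$. The test succeeds if either holds, that is, if the $i$th carving accepts $u,v$. Adjacent pairs are accepted, and accepted pairs are within distance $2(k-1)+1$.

A label also records the phase in which its vertex retires and where the bits of each phase begin. A query uses only the first phase in which one of its two vertices retires. As $s$ shrinks by a factor of at least $4/3$ in each phase, a label has $O(n^{1/k}+\log^4n)=O(n^{1/k})$ bits.
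\end{proof}

\subsection{Combining with the Thorup-Zwick labels}
We recall the labels of~\cite{TZ} with parameter $k+1$. They have $O(n^{1/(k+1)}\log^2n)$ bits. Each vertex $u$ has pivots $p_0(u)=u,p_1(u),\ldots,p_k(u)$. A query examines $p_0(u),p_1(v),p_2(u),\ldots$ in turn and stops at some index $j\leq k$. The pivot $w$ at which it stops is within distance $j\cdot d(u,v)$ of the query vertex to which it belongs. The answer is $d(u,w)+d(w,v)$.

These labels are well within our budget. They have stretch $2k+1$, but at each vertex they exceed stretch $2k-1$ only in a narrow range of distances. Put $r(u)=d(u,p_k(u))$.
\begin{Lem}\label{Lem:HardPairs}
If the Thorup-Zwick queries for $(u,v)$ and $(v,u)$ both return more than $(2k-1)d(u,v)$, then $r(u)/k\leq d(u,v)<r(u)/(k-1)$, and the same holds with $r(v)$ in place of $r(u)$.
\end{Lem}
\begin{proof}
A query that stops at index $j$ returns at most $(2j+1)d(u,v)$. So both queries stop at index $k$, one at $p_k(u)$ and the other at $p_k(v)$. The former shows that $r(u)\leq k\cdot d(u,v)$. Its answer is at most $2r(u)+d(u,v)$, so $r(u)>(k-1)d(u,v)$. The argument for $v$ is symmetric.
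\end{proof}

We can now prove our second main result.
\begin{theorem}\label{Thm:Labels}
For every constant integer $k\geq2$ and every constant $\epsilon>0$, the graph $G$ has distance labels of $O(n^{1/k})$ bits each, with stretch $2k-1+\epsilon$ and query time $O(1)$.
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/(2k)$ and $\delta_i=(1+\eta)^i$ for $i\geq0$. Define
\[
V_i=\{u\in V\mid r(u)/k\leq\delta_i<(1+\eta)r(u)/(k-1)\}.
\]
Let $H_i$ be the graph on $V_i$ that joins vertices within distance $\delta_i$. Each vertex lies in $O(1)$ sets $V_i$. For each of them it stores $i$, $\lfloor(2k-1)\delta_i\rfloor$, and its label from Lemma~\ref{Lem:OneThreshold} for $H_i$. It also stores its Thorup-Zwick label.

A query considers the two Thorup-Zwick answers, together with $\lfloor(2k-1)\delta_i\rfloor$ for every $i$ such that $u,v\in V_i$ and the test for $H_i$ succeeds. It returns the smallest of these values. All of them are at least $d(u,v)$. Suppose that neither Thorup-Zwick answer has stretch $2k-1$, and choose $i$ with $d(u,v)\leq\delta_i<(1+\eta)d(u,v)$. By Lemma~\ref{Lem:HardPairs}, $u$ and $v$ lie in $V_i$. They are adjacent in $H_i$, so the answer is at most $(2k-1)\delta_i\leq(2k-1+\epsilon)d(u,v)$.
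\end{proof}

\section{A Matching Lower Bound}\label{sec:Lower}
The lower bound in~\cite{TZ} counts the subgraphs of a graph of large girth. We count its lifts instead. A similar replacement of edges by matchings was used in~\cite{MS} to count graphs without $6$-cycles.
\begin{theorem}\label{Thm:Lower}
Suppose that some graph $G_0$ has $n_0$ vertices, $m_0$ edges, and girth at least $2k+2$. Let $s\geq1$ and $n>sn_0$. Then every oracle with stretch below $2k+1$ uses at least $m_0\log(s!)-1$ bits on some graph with $n$ vertices, regardless of its query time.
\end{theorem}
\begin{proof}
Replace each vertex of $G_0$ by $s$ copies, and each edge by a perfect matching between the copies of its endpoints. Add further vertices to reach a total of $n$, and join one of the new vertices to all other vertices by edges of weight $k+1$. All matching edges have weight $1$. This gives $(s!)^{m_0}$ graphs.

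Take two of them, and let $uv$ be a matching edge of the first that is absent from the second. It projects to an edge $e$ of $G_0$. Suppose that the second graph has a simple path from $u$ to $v$ of length at most $2k$. This path uses only matching edges, so it projects to a non-backtracking walk in $G_0$ between the ends of $e$. By the girth assumption, the walk consists of $e$ alone. Then $uv$ is an edge of the second graph, a contradiction.

The answer for $u$ and $v$ is thus below $2k+1$ in the first graph and at least $2k+1$ in the second. So all $(s!)^{m_0}$ graphs need different encodings.
\end{proof}
If $m_0\geq cn_0^{1+1/k}$, then $s=2^k$ and $n=sn_0+1$ give $m_0\log(s!)\geq m_0sk/2\geq\frac c4k(n-1)^{1+1/k}$. Hence the space in Theorem~\ref{Thm:Oracle} is optimal up to a constant factor wherever the girth conjecture holds with $c$ bounded away from zero. Concatenating labels gives an oracle, so the conjecture also implies that Theorem~\ref{Thm:Labels} is optimal. The proved cases of the conjecture give the following.
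\begin{Cor}
Let $k\in\{2,3,5\}$ and fix $\alpha$ with $2k-1<\alpha<2k+1$. For stretch $\alpha$, the smallest possible worst-case size of an oracle is $\Theta(n^{1+1/k})$ bits, and that of a label is $\Theta(n^{1/k})$ bits. Both are attained with constant query time.
\end{Cor}

\section{Concluding Remarks}\label{sec:Concl}
We showed that stretch $2k-1+\epsilon$ can be achieved with $O(kn^{1+1/k})$ bits and, for constant $k$, with labels of $O(n^{1/k})$ bits. An asymptotic improvement of either bound for a constant $k$ would disprove the girth conjecture.

Three questions remain. First, can the $\epsilon$ be removed for $k\leq\sqrt{\log n}$? Our thresholds round distances, and we do not obtain the optimal space for stretch exactly $2k-1$ in this range. Second, can the query time in Theorem~\ref{Thm:Oracle} be made constant for every $k$? Third, how fast can the oracle be built? Tight sets can be found by minimum cut computations, so the carvings take polynomial time, but this is far from the $O(kmn^{1/k})$ preprocessing time of~\cite{TZ} for a graph with $m$ edges.

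\end{document}
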